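\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\aff}{\mathfrak{aff}}

\begin{document}

\title[The adjoint representation of an enveloping algebra]{The kernel of the adjoint representation of an enveloping algebra}
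\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enveloping algebra, adjoint action, Killing form, orbit method, Gelfand--Kirillov dimension}
\subjclass[2020]{Primary 17B35, 16S30; Secondary 16P90, 17B08}

\begin{abstract}
The enveloping algebra $U(L)$ of a Lie algebra acts on itself by the Hopf adjoint action. Passman asked in 1992 when this action is faithful, and left the finite-dimensional case open. We answer the question for every Lie algebra in characteristic zero. For $L$ finite-dimensional, the action is faithful {\em if and only if} the centraliser of some element of $L$ meets the stabiliser of some element of $L^*$ in zero. More generally, if $\delta$ is the least dimension of such an intersection, then the image of $U(L)$ has Gelfand--Kirillov dimension $\dim L-\delta$. We show further that the kernel is generated by a prime ideal of the enveloping algebra of the nilradical, which we identify by the orbit method, and we extend the criterion and the description of the kernel to infinite dimensions. Finally, we show that the kernel is generated by the centre of $L$ in dimensions at most five, and that this fails in dimension six.
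\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the kernel of the adjoint representation of an arbitrary enveloping algebra in characteristic zero. Every Hopf algebra $H$ acts on itself by $h\triangleright v=\sum h_{(1)}vS(h_{(2)})$, and one may ask when the resulting map $H\to{\rm End}(H)$ is injective. For the complex group algebra of a finite group, this means that every irreducible representation occurs in the conjugation representation. Roth \cite{Roth} conjectured that the centre of the group is the only obstruction, and Formanek \cite{For} found counterexamples. The finite simple groups were settled by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}.

Passman \cite{Pas} took up the question for arbitrary group algebras and enveloping algebras. His $\Delta$-methods reduce it to the part of the group made up of finite conjugacy classes, or the part of the Lie algebra made up of finite-dimensional ideals. He left open the two cases in which this reduction gives nothing, finite groups and finite-dimensional Lie algebras. Our subject is the second of these: {\em for which Lie algebras $L$ does $U(L)$ act faithfully on itself, and what is the kernel when it does not?}

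Here the action is the algebra map $U(L)\to{\rm End}(U(L))$ that sends $a\in L$ to $[a,\ \cdot\ ]$. We write $I(L)$ for its kernel, which always contains the centre $Z(L)$.

\begin{definition}\label{def}
A Lie algebra $L$ is
\begin{enumerate}
\item {\em ad-faithful} if $I(L)=0$;
\item {\em ad-faithful modulo its centre} if $I(L)=U(L)Z(L)$.
\end{enumerate}
\end{definition}

The answer involves the adjoint and coadjoint representations together. For $x\in L$ and $f\in L^*$ put
\[
L_x=\{a\in L\mid [a,x]=0\},\qquad L_f=\{a\in L\mid f([a,L])=0\},
\]
and for a finite-dimensional subspace $A\subseteq L$ put
\begin{equation}\label{delta}
A_{x,f}=A\cap L_x\cap L_f,\qquad \delta(A)=\min_{x\in L,\ f\in L^*}\dim A_{x,f}.
\end{equation}
We prove (Theorem~\ref{criterion}) that $L$ is ad-faithful if and only if $\delta(A)=0$ for every $A$. For a finite-dimensional Lie algebra $L=\g$ this reads
\[
I(\g)=0\quad\Longleftrightarrow\quad \g_x\cap\g_f=0\ \text{ for some }x\in\g,\ f\in\g^*,
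\]
so the question is decided by the rank of one matrix of linear forms built from the structure constants. The criterion resembles that of Ooms \cite{Ooms} for primitivity of $U(\g)$, which uses the coadjoint representation alone.

We also find the kernel in every case (Theorem~\ref{kernel}). For $\g$ finite-dimensional over an algebraically closed field, with nilradical $\n$, the result is
\[
I(\g)=U(\g)\bigcap_{x\in\g,\ f\in\g^*}J\big(f([\ \cdot\ ,x])|_\n\big),\qquad \GK U(\g)/I(\g)=\dim\g-\delta(\g),
\]
where $J(\ell)$ is the primitive ideal of $U(\n)$ that the orbit method attaches to $\ell\in\n^*$.

That $\delta=0$ implies faithfulness is a routine computation with principal symbols, given in Section~2. The difficulty is the converse, since a polynomial relation among the symbols of some differential operators does not in general give a relation among the operators. We show in Section~3 that the minimal intersections $\g_x\cap\g_f$ consist of elements $y$ with $(\ad y)^2=0$, and the Killing form places these in the nilradical. Every relation among the symbols is thereby traced to a nilpotent Lie algebra. There, in Section~4, the theorems of Dixmier and Conze allow us to pass from symbols to operators. Section~5 assembles the main results, without using the reduction in \cite{Pas}.

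Section~6 contains applications. Among finite-dimensional Lie algebras we have
\[
{\rm Semisimple}\ \subset\ \text{Ad-faithful}\ \subset\ {\rm Centreless},
\]
and both inclusions are strict. Indeed, the Lie algebra of affine transformations of a commutative algebra $R$ is always centreless and solvable, and it is ad-faithful exactly when $R$ is a Frobenius algebra (Proposition~\ref{aff}). This gives a failure in dimension six, and we prove (Proposition~\ref{six}) that there is none in lower dimensions. The individual examples are meant as illustrations, and we do not claim priority for them.

The ground field $k$ has characteristic zero throughout. In characteristic $p$ no nonzero finite-dimensional $L$ is ad-faithful, because the powers $a^{p^i}$ of any $a\in L$ act as derivations preserving $L$, and these are linearly dependent.

\section{From the adjoint representation to functions on $L\oplus L^*$}

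In this section we regard the adjoint action as an action by differential operators, and interpret $\delta$ in terms of their symbols. The Lie algebra $L$ may have any dimension.

Symmetrisation is an isomorphism of $L$-modules $S(L)\to U(L)$. Hence $I(L)$ is the annihilator of the symmetric algebra $S(L)$, on which $a\in L$ acts as the derivation extending $\ad a$. We write $D_u$ for the operator on $S(L)$ defined by $u\in U(L)$, and
\[
\bar U(\g)=U(\g)/(I(L)\cap U(\g))
\]
for the algebra of operators arising from a subalgebra $\g\subseteq L$. The coadjoint action is $(a\cdot f)(v)=-f([a,v])$.

Let $\CD_m$ be the space of differential operators of order at most $m$ on $S(L)$. Thus $\CD_{-1}=0$, and $D\in\CD_m$ if its commutator with multiplication by any $s\in S(L)$ lies in $\CD_{m-1}$. For $D\in\CD_m$ the iterated commutator $[\cdots[D,s_1],\cdots,s_m]$ lies in $\CD_0=S(L)$. It is symmetric in the $s_i$ and a derivation in each of them. Extending $f\in L^*$ to an algebra map $S(L)\to k$, we define
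\[
\sigma_m(D)(x,f)=\frac1{m!}\,f\big([\cdots[D,x],\cdots,x]\big),\qquad x\in L,\ f\in L^*.
\]
This lies in the algebra $\CF$ of functions on $L\oplus L^*$ that are polynomial on every finite-dimensional subspace. Any two nonzero elements of $\CF$ remain nonzero on a common finite-dimensional subspace, so $\CF$ is an integral domain.

By polarisation, $\sigma_m(D)=0$ if and only if $D\in\CD_{m-1}$. By the Leibniz rule, $\sigma_{m+n}(DD')=\sigma_m(D)\sigma_n(D')$. The {\em symbol} $\sigma(D)$ of a nonzero operator is $\sigma_m(D)$ with $m$ its exact order. Symbols are therefore nonzero and multiplicative, and $\bar U(L)$ is a domain. For $a\in L$ we write $\sigma_a=\sigma_1(D_a)$, so that
\begin{equation}\label{sigma}
\sigma_a(x,f)=f([a,x]).
\end{equation}

\begin{lemma}\label{indep}
Let $D_1,\dots,D_r\in\bar U(\g)$ be nonzero operators with algebraically independent symbols. Then the monomials $D_1^{\alpha_1}\cdots D_r^{\alpha_r}$ are linearly independent, and $\GK\bar U(\g)\ge r$.
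\end{lemma}

\begin{proof}
Take a nontrivial linear combination, and let $m$ be the largest order of a monomial occurring in it. Applying $\sigma_m$ gives a nontrivial polynomial in the $\sigma(D_i)$, which is nonzero. The second claim follows by counting monomials.
\end{proof}

\begin{lemma}\label{trdeg}
For a finite-dimensional subspace $A\subseteq L$, the field $k(\sigma_a\mid a\in A)$ has transcendence degree $\dim A-\delta(A)$ over $k$. The number $\delta(A)$ is unchanged by extension of the ground field.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r\in A$. For a finite-dimensional subspace $E\subseteq L\oplus L^*$, the relations among the $\sigma_{a_i}|_E$ form a prime ideal of $k[t_1,\dots,t_r]$. These ideals decrease as $E$ grows, so one of least height is contained in all the others. Hence the $\sigma_{a_i}$ are algebraically independent if and only if their restrictions to some $E$ are. By the Jacobian criterion, this happens if and only if their differentials are linearly independent at some point of $L\oplus L^*$. The differential of $\sigma_a$ at $(x,f)$ is
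\[
(v,\phi)\mapsto f([a,v])+\phi([a,x]),
\]
which is zero exactly when $a\in A_{x,f}$. So the largest possible $r$ is $\dim A-\delta(A)$.

A polynomial $P$ is a relation among the $\sigma_{a_i}$ if and only if $P([a_1,x],\dots,[a_r,x])=0$ in $S(L)$ for all $x\in L$. As $k$ is infinite, such an identity persists over any extension field. Conversely, a nonzero relation over an extension gives one over $k$ on expanding its coefficients in a $k$-basis. This proves the last claim.
\end{proof}

\section{Generic stabilisers and the Killing form}

In this section we locate the spaces $A_{x,f}$ inside $L$. We call $(x,f)$ {\em generic} for $A$ if $\dim A_{x,f}=\delta(A)$. Equivalently, the linear map
\[
T_{x,f}:A\to L\oplus L^*,\qquad a\mapsto([a,x],\,a\cdot f)
\]
has the largest possible rank. If one point of an affine line in $L\oplus L^*$ is generic, then so are all but finitely many. In particular any two subspaces have a common generic pair. When $L$ is finite-dimensional, the generic pairs form a dense open set.

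The next proof uses the perturbation argument by which Duflo and Vergne \cite{DV} showed that generic coadjoint stabilisers are abelian.

\begin{lemma}\label{generic}
Let $(x,f)$ be generic for $A$, and let $y\in A_{x,f}$.
\begin{enumerate}
\item For all $v\in L$ and $\phi\in L^*$ there is $a\in A$ with $[a,x]=[y,v]$ and $a\cdot f=y\cdot\phi$.
\item $[y,L_f]=0$.
\item $\dim[y,L]<\infty$ and $(\ad y)^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $T=T_{x,f}$ and $T'=T_{v,\phi}$, so that $T+tT'=T_{x+tv,f+t\phi}$. Choose $a_1,\dots,a_r\in A$ such that the $Ta_i$ form a basis of $T(A)$. If $T'y\notin T(A)$, then the vectors
\[
(T+tT')a_1,\ \dots,\ (T+tT')a_r,\ T'y
\]
are independent for $t=0$, and hence for some $t\ne0$. Since $(T+tT')y=tT'y$, the map $T+tT'$ then has rank greater than $r$. This contradicts genericity, so $T'y\in T(A)$.

(2) Let $c\in L_f$ and $\phi\in L^*$. By (1) there is $a$ with $y\cdot\phi=a\cdot f$, so $\phi([y,c])=f([a,c])=0$. As $\phi$ is arbitrary, $[y,c]=0$.

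(3) Let $v\in L$. By (1) with $\phi=0$, we have $[y,v]=[a,x]$ for some $a\in A\cap L_f$. Thus $[y,L]\subseteq[A,x]$, which is finite-dimensional. Using (2) and $[y,x]=0$, we get
\[
[y,[y,v]]=[[y,a],x]+[a,[y,x]]=0.\qedhere
\]
\end{proof}

Elements with $(\ad y)^2=0$ are the {\em sandwiches} of Kostrikin \cite{Kos}. We let $\CN(L)$ be the subalgebra of $L$ generated by all sandwiches $y$ with $\dim[y,L]<\infty$. It contains $Z(L)$. Part (1) of the following is well known.

\begin{proposition}\label{sandwich}
\leavevmode
\begin{enumerate}
\item Every sandwich of a finite-dimensional Lie algebra lies in its nilradical.
\item For any $L$, every finite subset of $\CN(L)$ generates a finite-dimensional nilpotent subalgebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y$ be a sandwich, let $v$ be arbitrary, and put $Y=\ad y$, $V=\ad v$. Then
\[
0=\ad[y,[y,v]]=Y^2V-2YVY+VY^2=-2YVY.
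\]
So $(YV)^2=0$ and ${\rm Tr}(YV)=0$. Thus $y$ lies in the kernel of the Killing form, which is a solvable ideal by Cartan's criterion. The nilradical is the set of ad-nilpotent elements of the solvable radical \cite[Ch.~I, \S5.3]{Bou}, so it contains $y$.

(2) It suffices to treat the subalgebra $\g$ generated by finitely many sandwiches $y_i$ with $\dim[y_i,L]<\infty$. It is spanned by right-normed brackets of the $y_i$, so it lies in the finite-dimensional space $\sum_i(ky_i+[y_i,L])$. By (1) the nilradical of $\g$ contains every $y_i$, and so equals $\g$.
\end{proof}

\begin{corollary}\label{same}
For every finite-dimensional subspace $A\subseteq L$ we have $\delta(A)=\delta(A\cap\CN(L))$. If $L=\g$ is finite-dimensional with nilradical $\n$, then $\delta(\g)=\delta(\n)$, and $\g_{x,f}\subseteq\n$ for every pair generic for $\g$.
\end{corollary}

\begin{proof}
By Lemma~\ref{generic}, $A_{x,f}\subseteq\CN(L)$ whenever $(x,f)$ is generic for $A$. Taking a pair that is also generic for $A\cap\CN(L)$ gives the first claim. The others follow in the same way, since $\CN(\g)\subseteq\n$ by Proposition~\ref{sandwich}.
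\end{proof}

\section{The kernel for a nilpotent subalgebra}

In this section we compute $I(L)\cap U(\n)$ for a finite-dimensional nilpotent subalgebra $\n\subseteq L$. We begin by recalling the orbit method, for which we take $k$ algebraically closed.

Let $N=\exp(\ad\n)$. A {\em polarisation} of $\ell\in\n^*$ is a subalgebra that is a maximal isotropic subspace for the form $\ell([\ ,\ ])$. Given a complete flag of ideals $0=\n_0\subset\cdots\subset\n_d=\n$, the sum over $i$ of the radicals of the restrictions of this form to $\n_i$ is a polarisation. This is Vergne's construction \cite[1.12.10]{Dix}.

\begin{theorem}[Dixmier {\cite[Ch.~6]{Dix}}, Conze \cite{Con}]\label{orbit}
For a polarisation $\p$ of $\ell\in\n^*$, the annihilator $J(\ell)$ of $U(\n)\otimes_{U(\p)}k_\ell$ is a primitive ideal independent of $\p$. The map $\ell\mapsto J(\ell)$ induces a homeomorphism from $\n^*/N$, with the quotient of the Zariski topology, onto the space of primitive ideals of $U(\n)$ with the Jacobson topology.
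\end{theorem}

For $\Omega\subseteq\n^*$ put $J(\Omega)=\bigcap_{\ell\in\Omega}J(\ell)$. By continuity this depends only on the closure of $\Omega$. If $\n$ is abelian, it is the ideal of polynomials vanishing on $\Omega$. We also use the following standard fact \cite[Ch.~3]{KL}: if $P$ is a prime ideal of a noetherian algebra $B$ and $Q\supsetneq P$ is a proper ideal, then
\begin{equation}\label{drop}
\GK B/Q\le\GK B/P-1.
\end{equation}

The next two lemmas belong to the general theory of the orbit method, cf.\ \cite{BGR}. The second is an algebraic form of Kirillov's description of induced representations \cite{Kir}. We prove them in the form we need.

\begin{lemma}\label{height}
Let $Y\subseteq\n^*$ be closed, irreducible and $N$-stable. Then $J(Y)$ is prime and $\GK U(\n)/J(Y)\le\dim Y$.
\end{lemma}

\begin{proof}
If a product of ideals $Q_1Q_2$ lies in $J(Y)$, then $Y$ is covered by the two closed sets $\{\ell\mid J(\ell)\supseteq Q_i\}$. One of them contains $Y$, so $J(Y)$ is prime.

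Take a complete flag of ideals $\n_i$, and let $Y_i$ be the closure of $Y+\n_i^\perp$. These sets are irreducible and $N$-stable, and
\[
\n^*=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_d=Y.
\]
Since $Y_{i-1}$ is the closure of the sum of $Y_i$ and a line, the dimension drops by at most one at each step. So $d-\dim Y$ of the inclusions are strict. By Theorem~\ref{orbit}, distinct closed $N$-stable sets give distinct ideals. Now apply (\ref{drop}) along the chain of primes $J(Y_i)$, starting from $\GK U(\n)=d$.
\end{proof}

\begin{lemma}\label{induced}
For every subalgebra $\h\subseteq\n$ we have $J(\h^\perp)\subseteq U(\n)\h$.
\end{lemma}

\begin{proof}
We use induction on $\dim\n$. If $\h=\n$, both sides are the augmentation ideal. Otherwise $\h$ lies in an ideal $\m$ of codimension one. Fix $e\in\n\setminus\m$, let $u\in J(\h^\perp)$, and write $u=\sum_je^ju_j$ with $u_j\in U(\m)$. By induction it is enough to show that each $u_j$ lies in the ideal $J(\ell)$ of $U(\m)$, for every $\ell\in\m^*$ vanishing on $\h$.

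Since $[\n,\n]\subseteq\m$, all extensions of $\ell$ to $\n$ define the same alternating form, and they all lie in $\h^\perp$. Apply Vergne's construction to a flag passing through $\m$. It gives a polarisation $\p\subseteq\m$ of $\ell$, and a subalgebra $\q\supseteq\p$ that polarises every extension of $\ell$. As $\q\cap\m$ is isotropic, it equals $\p$. We claim that $u$ annihilates
\[
M=U(\n)\otimes_{U(\p)}k_\ell.
\]

If $\q=\p$, this holds by the definition of $J$. Otherwise $\q=\p\oplus kc$ with $c\notin\m$. Let $\ell_t$ be the extension of $\ell$ with $\ell_t(c)=t$. The module $U(\q)\otimes_{U(\p)}k_\ell$ has basis $c^j\otimes1$, and its natural map to $k_{\ell_t}$ sends $c^j\otimes1$ to $t^j$. These maps, for $t\in k$, are jointly injective. Since $U(\n)$ is a free right $U(\q)$-module, so are the induced maps $M\to U(\n)\otimes_{U(\q)}k_{\ell_t}$. Each target is annihilated by $u$, which proves the claim.

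Finally $M=\bigoplus_je^j\otimes M_0$, where $M_0=U(\m)\otimes_{U(\p)}k_\ell$. Applying $u$ to $1\otimes M_0$ shows that $u_jM_0=0$ for every $j$, as required.
\end{proof}

We now return to $\n\subseteq L$, with $k$ any field of characteristic zero, and define
\[
\Omega_\n=\{\,f([\ \cdot\ ,x])|_\n\mid x\in L,\ f\in L^*\}\subseteq\n^*.
\]

\begin{proposition}\label{nilp}
Let $\n$ be a finite-dimensional nilpotent subalgebra of $L$. Then
\[
\GK\bar U(\n)=\dim\n-\delta(\n).
\]
If $k$ is algebraically closed, then $I(L)\cap U(\n)=J(\Omega_\n)$.
\end{proposition}

\begin{proof}
The formation of $I(L)$ commutes with extension of the ground field, and such an extension changes neither $\GK$ nor $\delta$. So we may assume that $k$ is algebraically closed.

Let $Y$ be the closure of $\Omega_\n$. Its ideal is the kernel of the algebra map $S(\n)\to\CF$, $a\mapsto\sigma_a$. Hence $Y$ is irreducible, and $\dim Y=\dim\n-\delta(\n)$ by Lemma~\ref{trdeg}. For $b\in\n$, differentiation along the linear vector field $(x,f)\mapsto([b,x],b\cdot f)$ is a derivation of $\CF$, and it sends $\sigma_a$ to $\sigma_{[a,b]}$ by the Jacobi identity. So the ideal of $Y$ is stable under $\ad\n$, and $Y$ is $N$-stable.

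Fix $x\in L$ and put $\h=\n\cap L_x$. This is the kernel of the map $\n\to L$, $a\mapsto[a,x]$, so
\[
\h^\perp=\{f([\ \cdot\ ,x])|_\n\mid f\in L^*\}\subseteq Y.
\]
By Lemma~\ref{induced} we have $J(Y)\subseteq U(\n)\h$. Therefore $J(Y)$ annihilates every power $x^m\in S(L)$. These powers span $S(L)$ as $x$ and $m$ vary, so
\[
J(Y)\subseteq I(L)\cap U(\n).
\]
Lemmas~\ref{indep}, \ref{trdeg} and \ref{height} now give
\[
\dim Y\le\GK\bar U(\n)\le\GK U(\n)/J(Y)\le\dim Y.
\]
Thus equality holds throughout. As $J(Y)$ is prime, (\ref{drop}) forces $I(L)\cap U(\n)=J(Y)=J(\Omega_\n)$.
\end{proof}

\section{The kernel and faithfulness for an arbitrary Lie algebra}

In this section we combine Sections~3 and~4. The first main result describes the kernel.

\begin{theorem}\label{kernel}
Let $L$ be a Lie algebra over a field $k$ of characteristic zero.
\begin{enumerate}
\item We have $I(L)=\sum_\n U(L)\big(I(L)\cap U(\n)\big)$, where $\n$ runs over the finite-dimensional subalgebras of $\CN(L)$, all of which are nilpotent. If $k$ is algebraically closed, then
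\[
I(L)=\sum_\n U(L)\,J(\Omega_\n).
\]
\item For every finite-dimensional subalgebra $\g\subseteq L$, the algebra $\bar U(\g)$ is a domain of Gelfand--Kirillov dimension $\dim\g-\delta(\g)$.
\end{enumerate}
\end{theorem}

We deduce (1) from the following statement, which is also useful in examples. We write $e^\alpha=e_1^{\alpha_1}\cdots e_r^{\alpha_r}$.

\begin{proposition}\label{control}
Let $\n\subseteq L$ be a finite-dimensional nilpotent subalgebra, and suppose that $A=\n\oplus ke_1\oplus\cdots\oplus ke_r$ satisfies $\delta(A)=\delta(\n)$. If $u=\sum_\alpha e^\alpha u_\alpha$ lies in $I(L)$, with $u_\alpha\in U(\n)$, then every $u_\alpha$ lies in $I(L)$.
\end{proposition}

\begin{proof}
Let $F$ be the algebraic closure of $k(\sigma_a\mid a\in\n)$ inside the fraction field of $\CF$. By Lemma~\ref{trdeg}, $F$ has transcendence degree $d=\dim\n-\delta(\n)$, and $F(\sigma_{e_1},\dots,\sigma_{e_r})$ has transcendence degree $d+r$. So the $\sigma_{e_i}$ are algebraically independent over $F$.

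The symbol of every nonzero element of $\bar U(\n)$ lies in $F$. Otherwise $\bar U(\n)$ would contain $d+1$ operators with algebraically independent symbols, and Lemma~\ref{indep} would contradict Proposition~\ref{nilp}.

Suppose that some $D_{u_\alpha}$ is nonzero. Let $m$ be the largest value of $|\alpha|+{\rm ord}\,D_{u_\alpha}$ over such $\alpha$. Then
\[
\sigma_m(D_u)=\sum\sigma(D_{u_\alpha})\,\sigma_{e_1}^{\alpha_1}\cdots\sigma_{e_r}^{\alpha_r},
\]
summed over those $\alpha$ that attain $m$. This is a nontrivial polynomial in the $\sigma_{e_i}$ with coefficients in $F$, so it is nonzero. This contradicts $D_u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
(1) Choose an ordered basis of a vector space complement to $\CN(L)$ in $L$. By the Poincar\'e--Birkhoff--Witt theorem, any $u\in I(L)$ can be written as $\sum e^\alpha u_\alpha$ with $e_1,\dots,e_r$ in this basis and $u_\alpha\in U(\CN(L))$. By Proposition~\ref{sandwich}, all the $u_\alpha$ lie in $U(\n)$ for one finite-dimensional nilpotent subalgebra $\n\subseteq\CN(L)$. The space $A=\n\oplus\bigoplus_ike_i$ meets $\CN(L)$ in $\n$, so $\delta(A)=\delta(\n)$ by Corollary~\ref{same}. Now apply Propositions~\ref{control} and~\ref{nilp}.

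(2) We saw in Section~2 that $\bar U(\g)$ is a domain, and Lemmas~\ref{indep} and~\ref{trdeg} give the lower bound. For the upper bound, put $\n=\g\cap\CN(L)$ and let $e_1,\dots,e_r$ be a basis of a complement to $\n$ in $\g$. The standard filtrations satisfy $U_m(\g)\subseteq\sum_{|\alpha|\le m}e^\alpha U_m(\n)$. Hence
\[
\GK\bar U(\g)\le r+\GK\bar U(\n)=r+\dim\n-\delta(\n)=\dim\g-\delta(\g)
\]
by Proposition~\ref{nilp} and Corollary~\ref{same}.
\end{proof}

The second main result is the answer to Passman's question.

\begin{theorem}\label{criterion}
Let $L$ be a Lie algebra over a field of characteristic zero.
\begin{enumerate}
\item $L$ is ad-faithful if and only if, for every finite-dimensional subspace $A$, there are $x\in L$ and $f\in L^*$ with $A\cap L_x\cap L_f=0$.
\item $L$ is ad-faithful modulo its centre if and only if, for every such $A$, there are $x$ and $f$ with $A\cap L_x\cap L_f\subseteq Z(L)$.
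\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=Z(L)$. Both conditions in (1) imply $Z=0$, so it is enough to prove (2).

Suppose that the condition on subspaces holds, and take an ordered basis $\{e_i\}$ of a complement to $Z$. Every finite-dimensional subspace of this complement has $\delta=0$, so the $\sigma_{e_i}$ are algebraically independent by Lemma~\ref{trdeg}. By Lemma~\ref{indep} the ordered monomials in the $e_i$ act by linearly independent operators. They form a basis of $U(L)/U(L)Z$, so $I(L)=U(L)Z$.

Conversely, suppose that $I(L)=U(L)Z$, and let $A$ be given. Let $\n$ be the finite-dimensional nilpotent subalgebra generated by $A\cap\CN(L)$. Then $\bar U(\n)\cong U(\n/(\n\cap Z))$, so Proposition~\ref{nilp} gives $\delta(\n)=\dim(\n\cap Z)$. Take $(x,f)$ generic for both $A$ and $\n$. By Lemma~\ref{generic} we have $A_{x,f}\subseteq\n_{x,f}$, and the latter space equals $\n\cap Z$.
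\end{proof}

\begin{corollary}\label{fd}
Let $\g$ be a finite-dimensional Lie algebra with centre $\z$ and nilradical $\n$. Then
\[
I(\g)=U(\g)\big(I(\g)\cap U(\n)\big),\qquad \GK U(\g)/I(\g)=\dim\g-\delta(\g),
\]
and $I(\g)\cap U(\n)=J(\Omega_\n)$ if $k$ is algebraically closed. The following are equivalent.
\begin{enumerate}
\item $\g$ is ad-faithful.
\item $U(\n)$ acts faithfully on $U(\g)$.
\item $\g_x\cap\g_f=0$ for some $x\in\g$ and $f\in\g^*$.
\item $\n\cap\g_x\cap\g_f=0$ for some $x\in\g$ and $f\in\g^*$.
\item The set $\{x\cdot f\mid x\in\g,\ f\in\g^*\}$ is Zariski dense in $\g^*$.
\end{enumerate}
Moreover, $\g$ is ad-faithful modulo its centre if and only if $\delta(\g)=\dim\z$.
\end{corollary}

\begin{proof}
Since $\CN(\g)\subseteq\n$, the first assertions follow from Theorem~\ref{kernel} and Proposition~\ref{nilp}, and they show that (1) and (2) are equivalent. Theorem~\ref{criterion} gives the equivalence of (1) and (3), and the last assertion. Condition (3) is equivalent to (4) by Corollary~\ref{same}, and to (5) by Lemma~\ref{trdeg}, because $\sigma_a(x,f)=(x\cdot f)(a)$.
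\end{proof}

\section{Faithfulness and kernels for finite-dimensional Lie algebras}

In this section $\g$ is finite-dimensional, with centre $\z$ and nilradical $\n$. We draw some general consequences of Corollary~\ref{fd} and then work out two families.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item The ad-faithful Lie brackets on $k^d$ form a Zariski open subset of the set of all Lie brackets.
\item If $\g$ has a nondegenerate invariant bilinear form, then it is ad-faithful modulo its centre if and only if $\z$ is the common centraliser of two elements.
\item If $\g$ is a subalgebra of a reductive Lie algebra $\mathfrak r$ and contains a Cartan subalgebra of $\mathfrak r$, then $\g$ is ad-faithful modulo its centre.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The condition is that some $d\times d$ minor of $T_{x,f}$ is a nonzero polynomial in $(x,f)$. The coefficients of these minors are polynomials in the structure constants.

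(2) The form identifies the modules $\g^*$ and $\g$, so the stabilisers $\g_f$ are the centralisers of elements.

(3) Let $\h$ be the Cartan subalgebra and let $x\in\h$ be regular in $\mathfrak r$, so that $\g_x=\h$. An element of $\h\cap\n$ acts on $\g$ both semisimply and nilpotently, so it is central. Hence $\delta(\g)=\delta(\n)=\dim\z$.
\end{proof}

Next we bound the size of an algebra whose kernel is not generated by its centre. We recall that the index $\ind\g$ is the least dimension of a stabiliser $\g_f$.

\begin{proposition}\label{six}
If $\g$ is not ad-faithful modulo its centre, then $\ind\g\ge\dim\z+2$ and $\dim\g\ge6$.
\end{proposition}

\begin{proof}
The pairs $(x,f)$ that are generic for $\g$ and have $\dim\g_f=\ind\g$ form a dense open set. Take any such pair. By Corollaries~\ref{same} and~\ref{fd} it is also generic for $\n$, and $\g_{x,f}=\n_{x,f}$ contains a noncentral element $y$. Applying Lemma~\ref{generic}(1) to $\n$, first with $\phi=0$ and then with $v=0$, we find
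\[
a\in\n\cap\g_f\ \text{ with }[a,x]\ne0,\qquad b\in\n\cap\g_x\ \text{ with }b\notin\g_f.
\]
Thus $\g_f\supseteq\z\oplus ky\oplus ka$, which is the first bound.

Suppose that $\dim\g\le5$. The space $\g/\g_f$ is symplectic for the form $f([\ ,\ ])$. It is nonzero and has dimension at most $3$, so it is a plane. The image of $b$ in it is nonzero and orthogonal to that of $x$. Hence $x-tb\in\g_f$ for some $t\in k$. This element also commutes with $x$, so it lies in $\g_{x,f}\subseteq\n$, and therefore $x\in\n$. As $x$ ranges over a dense set, $\g$ is nilpotent.

In particular $\z\ne0$, and $\dim\z+2\le\ind\g\le3$ shows that $\z$ is a line. Choose a noncentral $w$ with $[w,\g]=\z$. We may take our pair so that also $f([w,x])\ne0$. Then $f$ is injective on $\z$, and $\g=\g_f\oplus kx\oplus kw$. The element $[y,w]$ lies in $\z$ and is killed by $f$, so it is zero. But $y$ also commutes with $x$, and with $\g_f$ by Lemma~\ref{generic}(2). So $y$ is central, a contradiction.
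\end{proof}

\subsection{Affine transformations of a commutative algebra}

Let $R$ be a finite-dimensional commutative unital algebra. Put $\aff(R)=Rh\oplus Re$, with $Rh$ and $Re$ abelian and $[rh,se]=rse$. This Lie algebra is solvable, and it is centreless because only $0$ commutes with both $h$ and $e$.

\begin{proposition}\label{aff}
The number $\delta(\aff(R))$ is the least corank of the bilinear form $(r,s)\mapsto\phi(rs)$, over all $\phi\in R^*$. In particular, $\aff(R)$ is ad-faithful if and only if $R$ is a Frobenius algebra.
\end{proposition}

\begin{proof}
Put $\g=\aff(R)$. Generic pairs are dense, so it is enough to consider $x=rh+se$ with $r$ invertible. We have $[r'h+s'e,x]=(r's-s'r)e$, whence $\g_x=Rx$. For $c\in R$ we have $[cx,\g]=cRe$. So, putting $\phi(t)=f(te)$, we find that $cx\in\g_f$ exactly when $\phi(cR)=0$.
\end{proof}

\begin{example}
Let $R=k\oplus M$ with $M^2=0$, where $M$ has basis $t_1,\dots,t_m$ and $m\ge1$. The largest rank of a form $\phi(rs)$ is $2$, so $\delta(\aff(R))=m-1$.

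Put $h_i=t_ih$ and $e_i=t_ie$. These span an abelian ideal $\mathfrak a$. For $x=rh+se$, where $r,s$ have constant terms $r_0,s_0$, we have
\[
f([h_i,x])=s_0f(e_i),\qquad f([e_i,x])=-r_0f(e_i).
\]
So $\Omega_{\mathfrak a}$ is the variety of $2\times m$ matrices of rank at most one. Its codimension is $m-1$, so $\delta(\mathfrak a)=\delta(\aff(R))$ and Proposition~\ref{control} applies. The ideal of this variety is generated by the $2\times2$ minors. Hence $I(\aff(R))$ is generated by the elements
\[
h_ie_j-h_je_i,\qquad 1\le i<j\le m.
\]
For $m=2$ we obtain a centreless Lie algebra of dimension $6$ and index $2$ that is not ad-faithful. Both bounds in Proposition~\ref{six} are therefore attained.
\end{example}

\subsection{Semidirect products with a semisimple Lie algebra}

Here $k$ is algebraically closed. Let $\s$ be semisimple with Cartan subalgebra $\h$, and let $V$ be a finite-dimensional $\s$-module with no trivial summand. Then $\g=\s\ltimes V$ is perfect and centreless. We write $V_0$ for the zero weight space of $V$.

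\begin{proposition}
The ideal $I(\s\ltimes V)$ is generated by the elements of $S(V)$ that vanish on $\{s\cdot\xi\mid s\in\s,\ \xi\in V^*\}$. It is nonzero whenever $\dim V_0>\dim\s-\dim\h$.
\end{proposition}

\begin{proof}
The nilradical is the abelian ideal $V$. If $x$ has component $s$ in $\s$ and $\xi=f|_V$, then $f([v,x])=(s\cdot\xi)(v)$ for $v\in V$. So the first claim follows from Corollary~\ref{fd}.

For the second, take a generic pair with $s$ regular semisimple. After conjugation we may assume that $s\in\h$. Then $V_{x,f}$ contains every $v\in V_0$ with $\xi(\s v)=0$. Since $\h V_0=0$, this imposes at most $\dim\s-\dim\h$ linear conditions on $v$.
\end{proof}

\begin{example}
Let $\s=\mathfrak{sl}_2$ and let $V$ be the sum of three copies of the adjoint module, identified with its dual by the Killing form. The set in the proposition consists of the triples $([s,\xi_1],[s,\xi_2],[s,\xi_3])$. For $s\ne0$ these are all the triples of vectors in the plane $s^\perp$. So the set is the hypersurface of linearly dependent triples. The kernel of the adjoint representation of this perfect $12$-dimensional Lie algebra is therefore generated by a single cubic element, the $3\times3$ determinant in $S(V)$.
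\end{example}

\begin{thebibliography}{99}

\bibitem{BGR} W. Borho, P. Gabriel and R. Rentschler, {\em Primideale in Einh\"ullenden aufl\"osbarer Lie-Algebren}, Lecture Notes in Math. 357, Springer, 1973.

\bibitem{Bou} N. Bourbaki, {\em Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Con} N. Conze, Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente, J. Algebra 34 (1975), 444--450.

\bibitem{Dix} J. Dixmier, {\em Enveloping Algebras}, Graduate Studies in Math. 11, Amer. Math. Soc., 1996.

\bibitem{DV} M. Duflo and M. Vergne, Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie, C. R. Acad. Sci. Paris S\'er. A 268 (1969), 583--585.

\bibitem{For} E. Formanek, The conjugation representation and fusionless extensions, Proc. Amer. Math. Soc. 30 (1971), 73--74.

\bibitem{HSTZ} G. Heide, J. Saxl, P. H. Tiep and A. E. Zalesski, Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type, Proc. London Math. Soc. (3) 106 (2013), 908--930.

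\bibitem{Kir} A. A. Kirillov, Unitary representations of nilpotent Lie groups, Russian Math. Surveys 17 (1962), no.~4, 53--104.

\bibitem{Kos} A. I. Kostrikin, {\em Around Burnside}, Springer, 1990.

\bibitem{KL} G. R. Krause and T. H. Lenagan, {\em Growth of Algebras and Gelfand--Kirillov Dimension}, Graduate Studies in Math. 22, Amer. Math. Soc., 2000.

\bibitem{Ooms} A. I. Ooms, On Lie algebras having a primitive universal enveloping algebra, J. Algebra 32 (1974), 488--500.

\bibitem{Pas} D. S. Passman, The adjoint representation of group algebras and enveloping algebras, Publ. Mat. 36 (1992), no.~2B, 861--878.

\bibitem{Roth} R. L. Roth, On the conjugating representation of a finite group, Pacific J. Math. 36 (1971), 515--521.

\end{thebibliography}

\end{document}
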